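\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Two-sided barriers for Hessian type equations]{Two-sided barriers and the exterior Dirichlet problem for Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Li and Wang \cite{LW} on the existence and uniqueness of viscosity solutions of
$$f(\lambda(D^2u))=g(x)$$
outside a strictly convex domain, with given boundary values and a given quadratic polynomial as asymptote. The subsolution is built from two power functions and a convex extension of the boundary data. The supersolution is its reflection in the asymptotic polynomial. No ordinary differential equation is solved. The argument also dispenses with two of the structure conditions in \cite{LW} and applies to every admissible asymptotic matrix.
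\end{abstract}

\maketitle

\section{Introduction}

\subsection{The class of equations}
Let $D\subset\mathbb{R}^n$, $n\geq3$, be a bounded domain and put $\Omega=\mathbb{R}^n\setminus\overline D$. This paper concerns the equation
\begin{equation}\label{eq:main}
f(\lambda(D^2u))=g(x)\quad\text{in }\Omega,
\end{equation}
in which $\lambda(X)=(\lambda_1,\dots,\lambda_n)$ lists the eigenvalues of a symmetric matrix $X$ in increasing order. The function $f$ is smooth and symmetric. Its domain is an open convex symmetric cone $\Gamma\subsetneq\mathbb{R}^n$ which has vertex $0$ and contains $\Gamma^+=(0,\infty)^n$. The right-hand side satisfies
\begin{equation}\label{eq:g}
g\in C^0(\overline\Omega),\qquad m:=\inf_\Omega g>0,\qquad g(x)=1+O(|x|^{-\beta})\ \text{ as }|x|\to\infty
\end{equation}
for some $\beta>2$.

On bounded domains the theory of \eqref{eq:main} goes back to Caffarelli, Nirenberg and Spruck \cite{CNS} and Trudinger \cite{T90,T95}. From it come the conditions
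\begin{gather}
\frac{\partial f}{\partial\lambda_i}>0\quad\text{in }\Gamma,\quad 1\leq i\leq n,\label{eq:elliptic}\\
\limsup_{\lambda\to\lambda_0}f(\lambda)<m\quad\text{for all }\lambda_0\in\partial\Gamma.\label{eq:boundary}
\end{gather}
We also use a weak form of a condition of \cite{T90}: for some constant $\nu_0>0$,
\begin{equation}\label{eq:nu}
\lambda\cdot\nabla f(\lambda)\geq\nu_0\quad\text{whenever }\lambda\in\Gamma\text{ and }f(\lambda)\geq m.
\end{equation}
Concavity of $f$ is not assumed. The model examples are $(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\leq l<k\leq n$, on the G\aa rding cone $\Gamma_k$, where $\sigma_k$ is the elementary symmetric polynomial of degree $k$.

\subsection{The exterior problem}
Given a symmetric matrix $A$ and a vector $b$, write $Q(x)=\frac12x^TAx+b\cdot x$. For boundary data $\varphi$ and a constant $c$, the problem is
\begin{equation}\label{eq:problem}
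\begin{cases}
f(\lambda(D^2u))=g(x)&\text{in }\Omega,\\
u=\varphi&\text{on }\partial D,\\
u(x)-Q(x)\to c&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
Caffarelli and Li \cite{CL} solved it for $\det D^2u=1$ and large $c$. They glued a subsolution with the right boundary values to one with the right asymptotics and applied Perron's method. This scheme, which we also follow, was extended to variable $g$ in \cite{BLZ}, to Hessian equations in \cite{BLL}, and to Hessian quotients in \cite{LL18,JLL22}. General $f$ with $g\equiv1$ was treated by Li and Bao \cite{LB14} for scalar matrices $A$, and by Jiang, Li and Li \cite{JLL20} for a larger class of matrices.

Li and Wang \cite[Theorem 1.2]{LW} solved \eqref{eq:problem} for large $c$ with both $f$ and $g$ general. In addition to \eqref{eq:g}--\eqref{eq:boundary}, they assume:
\begin{itemize}
\item[(H1)] $\lambda\cdot\nabla f\geq\nu(f)$ in $\Gamma$, for a positive increasing function $\nu$;
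\item[(H2)] $\partial f/\partial\lambda_i$ is largest for an index $i$ at which $\lambda_i$ is smallest;
\item[(H3)] for each $\lambda\in\Gamma^+$, $f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\geq1$ for some $R$;
\item[(H4)] $A$ is positive definite, and $a=\lambda(A)$ satisfies $f(a)=1$ and
$$a\cdot\nabla f(a)>2a_n\frac{\partial f}{\partial\lambda_1}(a).$$
\end{itemize}
Their barriers are obtained from three implicit nonlinear ODEs.

For particular equations, restrictions such as (H4) have recently been removed by measuring distance in the metric of the operator linearized at $A$. According to \cite{LeiLi,LiaoBao}, this idea was brought to the existence problem by Bao and Jiang \cite{BJ}, for $\sigma_k=1$. Lei and Li \cite{LeiLi} applied it to the special Lagrangian equation, and Liao and Bao \cite{LiaoBao} to Hessian quotients with variable $g$. For mixed Hessian quotients, Lei and Li \cite{LeiLiMixed} use a rescaled fractional power of a capacitary potential of the linearized operator. Our barrier near infinity is of the same kind as these.

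\subsection{The main result}
We use the same notion of solution as \cite{LW}.

\begin{definition}\label{def:visc}
Call $\psi\in C^2(\Omega)$ \emph{admissible} if $\lambda(D^2\psi)\in\Gamma$. An upper semicontinuous $u:\Omega\to\mathbb{R}$ is a \emph{subsolution} of \eqref{eq:main} if $f(\lambda(D^2\psi(x_0)))\geq g(x_0)$ whenever $\psi$ is admissible and $u-\psi$ has a local maximum at $x_0\in\Omega$. \emph{Supersolutions} are defined likewise, with lower semicontinuity, local minima and the reverse inequality. A \emph{viscosity solution} is a function that is both.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $D\subset\mathbb{R}^n$, $n\geq3$, is smooth, bounded and strictly convex,\footnote{That is, $\partial D$ has positive principal curvatures. This is also the meaning in \cite{LW}: Lemma 4.3 there, with $\varphi=0$ and $A=I$, gives an enclosing sphere through each boundary point.} that $\varphi\in C^2(\partial D)$, and that \eqref{eq:g}--\eqref{eq:nu} hold. Let $b\in\mathbb{R}^n$, and let $A$ be any symmetric matrix with $\lambda(A)\in\Gamma$ and $f(\lambda(A))=1$.

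Then there is $c_*=c_*(n,D,f,g,A,b,\|\varphi\|_{C^2(\partial D)})$ such that, for each $c>c_*$, problem \eqref{eq:problem} has exactly one viscosity solution $u\in C^0(\overline\Omega)$.
\end{theorem}

\begin{remark}
Condition (H1) gives \eqref{eq:nu} with $\nu_0=\nu(m)$, and it excludes $\Gamma=\mathbb{R}^n$ because it cannot hold at $\lambda=0$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.2]{LW}. The omitted hypotheses are real restrictions. Hessian quotients violate (H3), and for the Monge--Amp\`ere equation the inequality in (H4) reads $a_n/a_1<n/2$.
\end{remark}

The idea of the proof is to find a single function $h$ for which $Q+h$ is a subsolution and $Q-h$ is a supersolution. Let $\rho$ be the norm associated with the linearized operator, and let $\gamma,\delta>0$ be small and $K$ large. Then the functions
$$K|x|^{3/2}+(\text{convex function})\qquad\text{and}\qquad\delta R^2\bigl(1-(R/\rho)^\gamma\bigr)$$
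both have this property, the first in all of $\Omega$ and the second in $\{\rho>R\}$ for large $R$. A convex term of linear growth suffices to fit the boundary data. Where $\rho$ is comparable to $R$, the first function then has size $R^{3/2}$, while the second climbs from $0$ to size $R^2$. So they cross, and gluing them gives a function $h$ which stays below its limit $c=\delta R^2$. Perron's method is applied between $Q+h$ and its reflection $Q+2c-h$.

No lemma of \cite{LW}, or of any other paper on exterior problems, is assumed. Apart from textbook facts, we quote only the formula for the derivative of a function of the eigenvalues \cite{Lewis} and the basic tools of viscosity theory \cite{CIL}. They are stated where they are needed.

\subsection{Organization of the paper}
The two power functions are studied in Section \ref{sec:barriers}. In Section \ref{sec:proof} we establish the comparison principle and Perron's method for \eqref{eq:main}, and then prove Theorem \ref{thm:main}.

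\section{Two-sided barriers}\label{sec:barriers}
From now on the hypotheses of Theorem \ref{thm:main} are in force. Since we use only that $Q$ is a fixed polynomial with Hessian $A$, we may translate coordinates so that $0\in D$.

Let $\mathcal S$ be the space of symmetric $n\times n$ matrices and let $\mathcal C$ be its open subset $\{X:\lambda(X)\in\Gamma\}$. Put
$$F(X)=f(\lambda(X))\quad\text{if }X\in\mathcal C,\qquad F(X)=-\infty\quad\text{if }X\notin\mathcal C.$$

\begin{lemma}\label{lem:F}
For $X,Y\in\mathcal S$ the following hold.
\begin{itemize}
\item[(i)] If $X\leq Y$, then $F(X)\leq F(Y)$.
\item[(ii)] If $\tr X\leq0$, then $F(X)=-\infty$.
\item[(iii)] If $F(X)\geq m$ and $t\geq1$, then $F(tX)\geq F(X)+\nu_0\log t$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\Gamma$ is an open convex cone containing $\Gamma^+$, we have $\Gamma+\overline{\Gamma^+}\subset\Gamma$. If $X\leq Y$, then $\lambda(Y)-\lambda(X)\in\overline{\Gamma^+}$, so (i) follows from \eqref{eq:elliptic}.

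If some $\lambda\in\Gamma$ had $\sum\lambda_i\leq0$, the average of its permutations would be a point $-s(1,\dots,1)\in\Gamma$ with $s\geq0$. Adding $s(1,\dots,1)$ would give $0\in\Gamma$, and so $\Gamma=\mathbb{R}^n$. This proves (ii).

By \eqref{eq:nu}, the function $t\mapsto F(tX)$ has derivative at least $\nu_0/t$ wherever its value is at least $m$. It therefore remains at least $m$ for $t\geq1$, and (iii) follows by integration.
\end{proof}

We say that $N\in\mathcal S$ \emph{brackets $g$ at} $x\in\Omega$ if
\begin{equation}\label{eq:bracket}
F(A-N)\leq g(x)\leq F(A+N).
\end{equation}
By Lemma \ref{lem:F}(i), every matrix $N'\geq N$ then does so too. A $C^2$ function $\eta$ is a \emph{two-sided barrier} in an open subset of $\Omega$ if $D^2\eta(x)$ brackets $g$ at $x$ for each $x$ in that set.

To find such functions we linearize at $A$. Write $A=O\operatorname{diag}(\lambda(A))O^T$ with $O$ orthogonal. Since $f$ is symmetric and differentiable, $F$ is differentiable at $A$, and by \cite[Theorem 1.1]{Lewis}
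\begin{equation}\label{eq:linear}
F(A+X)=1+\tr(LX)+o(\|X\|),\qquad L:=O\operatorname{diag}\bigl(\nabla f(\lambda(A))\bigr)O^T,
\end{equation}
as $X\to0$. Here $\|\cdot\|$ is the operator norm. The matrix $L$ is positive definite by \eqref{eq:elliptic}, so
$$\rho(x):=(x^TL^{-1}x)^{1/2}$$
is comparable to $|x|$. Fix $\gamma$ with $0<\gamma<\min\{n,\beta\}-2$. For $x\neq0$, differentiation gives
\begin{equation}\label{eq:N}
D^2(-\rho^{-\gamma})=\rho^{-\gamma-2}N_x,\qquad N_x:=\gamma L^{-1}-\gamma(\gamma+2)\frac{(L^{-1}x)(L^{-1}x)^T}{\rho(x)^2}.
\end{equation}
The matrices $N_x$ form a bounded set, and $\tr(LN_x)=\gamma(n-2-\gamma)>0$.

\begin{lemma}\label{lem:small}
There are $\kappa,\delta>0$ such that $tI$ and $tN_x$ both bracket $g$ at $x\in\Omega$ whenever $0<t\leq\delta$ and $|g(x)-1|\leq\kappa t$.
\end{lemma}

\begin{proof}
Let $2\kappa=\min\{\tr L,\gamma(n-2-\gamma)\}$. By \eqref{eq:linear} there is $\delta>0$ such that
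$$F(A-tN)\leq1-\kappa t\quad\text{and}\quad F(A+tN)\geq1+\kappa t$$
for $0<t\leq\delta$ and all $N$ in the bounded set $\{I\}\cup\{N_x:x\neq0\}$.
\end{proof}

\subsection{A barrier near infinity}
The first barrier rises from $0$ on $\{\rho=R\}$ to a limit of order $R^2$.

\begin{proposition}\label{prop:far}
There is $R_0>0$ such that, for every $R\geq R_0$, we have $\overline D\subset\{\rho<R\}$ and
$$z_R:=\delta R^2\bigl(1-(R/\rho)^\gamma\bigr)$$
is a two-sided barrier in $\{\rho>R\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:g} there is $C_0$ with $|g-1|\leq C_0\rho^{-\gamma-2}$ in $\Omega$. Choose $R_0>\max_{\overline D}\rho$ with $\kappa\delta R_0^{\gamma+2}\geq C_0$. By \eqref{eq:N}, $D^2z_R(x)=tN_x$, where $t=\delta(R/\rho(x))^{\gamma+2}$. If $\rho(x)>R\geq R_0$, then $t\leq\delta$ and $|g(x)-1|\leq\kappa t$, so Lemma \ref{lem:small} applies.
\end{proof}

\subsection{A radial barrier outside $D$}
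The second barrier works even where $g$ is far from $1$, and yet grows less than quadratically.

\begin{proposition}\label{prop:near}
There is $K>0$ such that $K|x|^{3/2}$ is a two-sided barrier in $\Omega$.
\end{proposition}

\begin{proof}
By \eqref{eq:g} and Lemma \ref{lem:small}, there is $r_0>0$ such that $|x|^{-1/2}I$ brackets $g$ at $x$ when $|x|\geq r_0$. Next, since $A+TI\geq(1+T/\|A\|)A$ for $T>0$, Lemma \ref{lem:F} gives, for large $T$,
$$F(A-TI)=-\infty,\qquad F(A+TI)\geq1+\nu_0\log(1+T/\|A\|)\geq\sup_\Omega g.$$
Fix such a $T$; then $TI$ brackets $g$ at every point of $\Omega$. Finally,
$$D^2(K|x|^{3/2})\geq\tfrac34K|x|^{-1/2}I,$$
so it suffices to take $K=\frac43\max\{1,Tr_0^{1/2}\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We need four lemmas. They are essentially known, and we prove them to keep the paper self-contained. The first places Definition \ref{def:visc} within the standard theory. It describes the equation by closed sets of matrices, in the manner of \cite{Krylov,HL,CP}.

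\begin{lemma}\label{lem:standard}
There is a continuous function $G$ on $\overline\Omega\times\mathcal S$, nondecreasing in the matrix variable, such that
\begin{equation}\label{eq:G}
G(x,X)\geq0\iff F(X)\geq g(x),\qquad G(x,X)\leq0\iff F(X)\leq g(x).
\end{equation}
The subsolutions and supersolutions of Definition \ref{def:visc} are exactly those of the equation $-G(x,D^2u)=0$ in the sense of \cite{CIL}, where all $C^2$ test functions are allowed.
\end{lemma}

\begin{proof}
The sets $E^+=\{F(X)\geq g(x)\}$ and $E^-=\{F(X)\leq g(x)\}$ are nonempty and cover $\overline\Omega\times\mathcal S$. Since $F$ is continuous on the open set $\mathcal C$, the set $E^-$ is closed. So is $E^+$, because by \eqref{eq:boundary} a limit of matrices with $F\geq m$ lies in $\mathcal C$. Hence $G=\dist(\cdot,E^-)-\dist(\cdot,E^+)$ satisfies \eqref{eq:G}. It is nondecreasing in $X$ because $E^\pm\pm(0,P)\subset E^\pm$ for $P\geq0$.

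It remains to pass from admissible test functions to arbitrary ones. Let $\psi$ be $C^2$ near $x_0$ and let $X=D^2\psi(x_0)$. Denote by $\psi_t$ the second order Taylor polynomial of $\psi+\frac t2|x-x_0|^2$ at $x_0$.

Suppose that $u$ is a subsolution and $u-\psi$ has a local maximum at $x_0$. Then so does $u-\psi_t$ for $t>0$, and therefore
$$\{t>0:X+tI\in\mathcal C\}=\{t>0:(x_0,X+tI)\in E^+\}.$$
This set is nonempty, open and closed in $(0,\infty)$, so it equals $(0,\infty)$. Letting $t\to0$ gives $(x_0,X)\in E^+$.

Suppose that $u$ is a supersolution and $u-\psi$ has a local minimum at $x_0$. If $X\notin\mathcal C$, then $(x_0,X)\in E^-$ trivially. If $X\in\mathcal C$, we reach the same conclusion by testing with $\psi_{-t}$ and letting $t\downarrow0$.
\end{proof}

We may now use the following facts. Here $u^*$ and $u_*$ are the upper and lower semicontinuous envelopes of $u$, and $\overline J^{2,\pm}$ are the closed second order semijets.
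\begin{itemize}
\item[(V1)] \cite[Lemma 3.1 and Theorem 3.2]{CIL} Let $U$ be bounded and open, let $u$ and $-v$ be upper semicontinuous on $\overline U$, and let $(x_j,y_j)$ maximize $u(x)-v(y)-\frac j2|x-y|^2$ on $\overline U\times\overline U$. Along a subsequence, $x_j$ and $y_j$ tend to one and the same maximum point of $u-v$. If $x_j,y_j\in U$, there are $X_j\leq Y_j$ with $(p_j,X_j)\in\overline J^{2,+}u(x_j)$ and $(p_j,Y_j)\in\overline J^{2,-}v(y_j)$, where $p_j=j(x_j-y_j)$.
\item[(V2)] \cite[Lemma 4.2]{CIL} If the supremum $u$ of a nonempty family of subsolutions is locally bounded, then $u^*$ is a subsolution.
\item[(V3)] \cite[Lemma 4.4]{CIL} If $u$ is a locally bounded subsolution and $u_*$ is not a supersolution, then there is a subsolution $\tilde u\geq u$, $\tilde u\not\equiv u$, which equals $u$ outside a compact subset of $\Omega$.
\end{itemize}
For earlier versions of the next two lemmas see the appendices of \cite{JLL22}, which draw on \cite{T90}.

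\begin{lemma}[Comparison]\label{lem:comparison}
Let $u$ be a subsolution and $v$ a supersolution, with $u$ and $-v$ upper semicontinuous on $\overline\Omega$. If $u\leq v$ on $\partial D$ and $\limsup_{|x|\to\infty}(u-v)\leq0$, then $u\leq v$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $(u-v)(x_0)>0$. For a large ball $B$, the set $U=\Omega\cap B$ contains $x_0$ and $\max_{\partial U}(u-v)<(u-v)(x_0)$. Since $u$ is bounded above on $\partial U$, the same strict inequality holds for $tu-v$ with some $t>1$. Apply (V1) to $tu$ and $v$. Along a subsequence, $x_j$ and $y_j$ tend to the same point of $U$. By Lemma \ref{lem:standard}, $F(X_j/t)\geq g(x_j)$ and $F(Y_j)\leq g(y_j)$. Lemma \ref{lem:F} then gives
$$g(y_j)\geq F(Y_j)\geq F(X_j)\geq g(x_j)+\nu_0\log t,$$
which contradicts the continuity of $g$.
\end{proof}

\begin{lemma}[Perron's method]\label{lem:perron}
Let $\underline u,\overline u\in C^0(\overline\Omega)$ be a subsolution and a supersolution. Assume that $\underline u\leq\overline u$, that $\underline u=\varphi$ on $\partial D$, and that $\overline u-\underline u\to0$ at infinity. Then \eqref{eq:main} has a viscosity solution $u\in C^0(\overline\Omega)$ with $\underline u\leq u\leq\overline u$ and $u=\varphi$ on $\partial D$.
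\end{lemma}

\begin{proof}
As in \cite{CL,BLL}, we control the boundary values from above by a harmonic function. Take an open ball $B\supset\overline D$, and let $H\in C^0(\overline B\setminus D)$ be harmonic in $B\setminus\overline D$ with $H=\varphi$ on $\partial D$ and $H=\overline u+1$ on $\partial B$. By Lemma \ref{lem:F}(ii), $H$ is a supersolution in $B\setminus\overline D$. Put $v=\min\{H,\overline u\}$ in $B\setminus D$ and $v=\overline u$ outside $B$. Then $v$ is a continuous supersolution equal to $\varphi$ on $\partial D$, and $\underline u\leq v$ by Lemma \ref{lem:comparison}.

Let $u$ be the supremum of all subsolutions lying below $v$ in $\Omega$, extended by $\varphi$ to $\partial D$. Then $\underline u\leq u_*\leq u^*\leq v$ on $\overline\Omega$. In particular, $u_*=u^*=\varphi$ on $\partial D$ and $u^*-u_*\to0$ at infinity. By (V2), $u^*$ belongs to the family, so $u=u^*$ is a subsolution. If $u_*$ were not a supersolution, the function $\tilde u$ of (V3) would lie below $v$ by Lemma \ref{lem:comparison}, contrary to the definition of $u$. So $u_*$ is a supersolution, and Lemma \ref{lem:comparison} yields $u\leq u_*$. Thus $u$ is continuous and is a viscosity solution.
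\end{proof}

The last lemma is the classical bounded slope construction; compare \cite[Lemma 5.1]{CL}.

\begin{lemma}\label{lem:convex}
Every $\phi\in C^2(\partial D)$ extends to a convex function $\ell$ on $\mathbb{R}^n$ with $|\ell(x)|\leq C(1+|x|)$, where $C$ depends only on $D$ and a bound for $\|\phi\|_{C^2(\partial D)}$.
\end{lemma}

\begin{proof}
Extend $\phi$ to $\mathbb{R}^n$ so that $|\phi|$, $|\nabla\phi|$ and $\|D^2\phi\|$ are at most $M=C(D)\|\phi\|_{C^2(\partial D)}$. Let $\mathbf n$ be the outer unit normal of $D$. By strict convexity and compactness, there is $\theta>0$ with $\mathbf n(\xi)\cdot(x-\xi)\leq-\theta|x-\xi|^2$ for all $x,\xi\in\partial D$. By Taylor's formula, the affine function
$$\ell_\xi(x)=\phi(\xi)+\Bigl(\nabla\phi(\xi)+\frac{M}{2\theta}\,\mathbf n(\xi)\Bigr)\cdot(x-\xi)$$
satisfies $\ell_\xi\leq\phi$ on $\partial D$, with equality at $\xi$. Take $\ell=\sup_{\xi\in\partial D}\ell_\xi$.
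\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness is immediate from Lemma \ref{lem:comparison}. Existence takes three steps.

\textbf{Step 1}. Glue the two barriers.

Let $K$ be as in Proposition \ref{prop:near}. Let $\ell$ be the convex extension of $(\varphi-Q-K|x|^{3/2})|_{\partial D}$ given by Lemma \ref{lem:convex}, and set
$$w=K|x|^{3/2}+\ell.$$
Since $|\ell|\leq C(1+|x|)$ and $\rho$ is comparable to $|x|$, there is $R_*\geq R_0$ such that, for all $R>R_*$,
\begin{equation}\label{eq:cross}
w>0\quad\text{on }\{\rho=R\},\qquad w<(1-2^{-\gamma})\,\delta R^2\quad\text{on }\{\rho\leq2R\}.
\end{equation}
Put $c_*=\delta R_*^2$; it depends only on the quantities listed in the theorem. Given $c>c_*$, define $R>R_*$ by $c=\delta R^2$, and define $h$ on $\overline\Omega$ by
$$h=\begin{cases}
w&\text{if }\rho\leq R,\\
\max\{w,z_R\}&\text{if }R<\rho<2R,\\
z_R&\text{if }\rho\geq2R.
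\end{cases}$$
By \eqref{eq:cross}, $w>z_R$ on $\{\rho=R\}$ and $w<z_R$ on $\{\rho=2R\}$. So $h=w$ near the first ellipsoid and $h=z_R$ near the second, and $h$ is continuous. Using \eqref{eq:cross} once more, together with $z_R<c$, we find
\begin{equation}\label{eq:h}
h=\varphi-Q\ \text{ on }\partial D,\qquad h<c\ \text{ on }\overline\Omega,\qquad h\to c\ \text{ at infinity}.
\end{equation}

\textbf{Step 2}. Show that $\underline u:=Q+h$ is a subsolution and that $\overline u:=Q+2c-h$ is a supersolution.

Let $x_0\in\Omega$. We claim that, near $x_0$, there is a two-sided barrier $\eta\leq h$ with $\eta(x_0)=h(x_0)$. By Step 1, either $\rho(x_0)>R$ and $z_R$ touches $h$ from below at $x_0$, or $w$ does. In the first case take $\eta=z_R$ and use Proposition \ref{prop:far}. In the second case let $\eta$ be $K|x|^{3/2}$ plus a supporting affine function of $\ell$ at $x_0$, and use Proposition \ref{prop:near}.

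Put $N=D^2\eta(x_0)$ and let $\psi$ be a test function. If $\underline u-\psi$ has a local maximum at $x_0$, then so does $Q+\eta-\psi$. Lemma \ref{lem:F}(i) and \eqref{eq:bracket} give
$$F(D^2\psi(x_0))\geq F(A+N)\geq g(x_0).$$
If $\overline u-\psi$ has a local minimum at $x_0$, then so does $Q-\eta-\psi$, and
$$F(D^2\psi(x_0))\leq F(A-N)\leq g(x_0).$$

\textbf{Step 3}. Apply Perron's method.

By \eqref{eq:h}, $\underline u=\varphi$ on $\partial D$, and $\overline u-\underline u=2(c-h)$ is positive and tends to $0$ at infinity. Lemma \ref{lem:perron} gives a viscosity solution $u\in C^0(\overline\Omega)$ with $u=\varphi$ on $\partial D$ and $|u-Q-c|\leq c-h$. Hence $u$ solves \eqref{eq:problem}.
\end{proof}

\begin{remark}
We compare the argument with its closest predecessors. The proof in \cite{LW}, the only earlier one we know for general $f$ and $g$, uses four families of barriers. Three come from implicit ODEs, whose global solvability must be established. Two of these also require eigenvalue inequalities and an asymptotic analysis. The families are then glued in two different ways, with several parameters to adjust. All of that is replaced here by Section \ref{sec:barriers} and Steps 1 and 2.

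In \cite{LeiLi,LeiLiMixed} the right-hand side is constant, so $Q+c$ is already a supersolution. The inner barriers there differ from $Q$ at quadratic order (in \cite{LeiLi} we refer to the viscosity construction), and the coefficients of the outer barrier are matched against them. In \cite{LiaoBao} the right-hand side varies, but the upper and lower barriers are built separately. The upper one uses the concavity of the operator and an auxiliary Dirichlet problem. These three papers also obtain regularity and sharp decay for their particular equations, which we do not address.

To our knowledge, two ingredients above are new in this problem. One is the term $K|x|^{3/2}$, which absorbs $g$ on all of $\Omega$ while remaining subquadratic, so that the gluing requires only that $R$ be large. The other is the reflection, which makes a second construction unnecessary.
\end{remark}

\end{document}
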